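\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ent}{\mathsf H}
\newcommand{\ent}{\mathsf h}
\newcommand{\MI}{\mathsf I}
\newcommand{\TC}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sq}{sq}

\title[A Deterministic Orthogonal Spin Glass]{Low Temperature Asymptotics of a Deterministic Orthogonal Spin Glass}
\author{Claude}
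\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the ground state energy of the sine model of Marinari, Parisi and Ritort, the Ising model whose coupling matrix is the discrete sine transform. The Random Orthogonal Model (ROM) was introduced to describe this system, and the two were predicted to have the same ground state energy, except at special sizes where a number-theoretic crystal exists. We disprove this prediction: the sine model asymptotically attains the spectral bound as the size tends to infinity through \emph{all} integers. We also prove that it has no residual entropy, which identifies the free energy up to an error that vanishes at zero temperature. The ground states come from a more general fact: every compactly supported symmetric law is the limiting empirical distribution of a sequence of eigenvectors of the sine transform.
\end{abstract}

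\maketitle

\section{Introduction}

Let $n=2N+1$, and define a Hamiltonian on $S_N=\{-1,+1\}^N$ by
\begin{equation}\label{sine}
H_N(\sigma)=\sigma^TJ\sigma,\qquad J_{jk}=\frac{2}{\sqrt n}\sin\Big(\frac{2\pi jk}{n}\Big),\quad 1\le j,k\le N.
\end{equation}
Its \emph{free energy} at inverse temperature $\beta\ge0$ is
\[
\Phi_N(\beta)=\frac1N\log\Big(\frac1{2^N}\sum_{\sigma\in S_N}e^{\beta H_N(\sigma)}\Big),
\]
and its \emph{ground states} are the maximizers of $H_N$. The matrix $J$ is symmetric and orthogonal, so
\begin{equation}\label{dist}
H_N(\sigma)=N-\tfrac12\|J\sigma-\sigma\|^2\le N.
\end{equation}
Marinari, Parisi and Ritort \cite{mpr} proposed this \emph{sine model} as a glass without quenched disorder. They studied it by replacing $J$ with a random matrix of the same spectrum. How far this replacement is valid is the question behind the theory of orthogonally invariant spin glasses. What is known falls into three parts.

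\begin{enumerate}[(a)]
\item \emph{The Random Orthogonal Model (ROM)}: Here the coupling matrix is $ODO^T$, with $O$ Haar distributed and $D$ a diagonal matrix of signs with trace $o(N)$. Bhattacharya and Sen \cite{bs} proved that for small $\beta$ its free energy $\Phi_N^{\rm ROM}(\beta)$ converges to
\begin{equation}\label{I}
I(\beta)=\frac14\Big(\sqrt{1+16\beta^2}-1-\log\frac{1+\sqrt{1+16\beta^2}}2\Big).
\end{equation}
Fan and Wu \cite{fw} added an external field. The recent preprint \cite{oai} gives a variational formula at every temperature, and the ground state energy.

\item \emph{Deterministic couplings at high temperature}: The sine model and the ROM have the same formal high temperature expansion \cite{mpr,pp}. Fan, Misiakiewicz, Wang and Wen \cite{fmww} proved that deterministic couplings which satisfy delocalization conditions have the free energy of the corresponding invariant ensemble. In our normalization their range is $\beta<1/4$.

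\item \emph{The sine model at low temperature}: If $n$ is a prime congruent to $3$ modulo $4$, the Legendre symbol gives equality in \eqref{dist} \cite{mpr}. Borsari, Graffi and Unguendoli \cite{bgu} studied what becomes of this state for composite $n$ and for even $N$. On the basis of replica calculations and numerical searches, it was predicted in \cite[Sections 1, 3 and 8]{mpr} that a crystalline phase occurs only at these prime sizes. For generic $N$, the ratio $\max H_N/N$ was predicted to approach the ROM value, about $0.968$.
\end{enumerate}

This paper settles the zero temperature question, and the answer is not the predicted one. We obtain:
\begin{enumerate}[1.]
\item the limit $\max H_N/N\to1$, with no arithmetic condition on $N$, and the low temperature asymptotics of the free energy (Theorem \ref{main});
\item the failure of the ROM description for every $\beta>\beta_c\approx2.815$, along every sequence of sizes (Corollary \ref{rom});
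\item the absence of an overlap gap among near-ground states (Proposition \ref{cube}), and the analogue of Theorem \ref{main} for the cosine model of \cite{mpr} (Proposition \ref{cosine}).
\end{enumerate}

\subsection{Main Results}
Throughout, $e(t)=e^{2\pi it}$, $\TT=\RR/\ZZ$, and $\|\cdot\|$ is the Euclidean norm. The letter $C$ denotes absolute constants. Limits in $N$ are taken over all positive integers.

\begin{thm}\label{main}
In the sine model \eqref{sine},
\[
\lim_{N\to\infty}\frac1N\max_{\sigma\in S_N}H_N(\sigma)=1.
\]
Moreover,
\begin{equation}\label{free}
\beta-\log2\le\liminf_{N\to\infty}\Phi_N(\beta)\le\limsup_{N\to\infty}\Phi_N(\beta)\le\beta-\log2+\frac{C}{(\log\beta)^{1/7}},
\end{equation}
where the lower bound holds for all $\beta\ge0$ and the upper bound for $\beta\ge8$.
\end{thm}

Let $\beta_c\approx2.815$ be the unique solution of $I(\beta)=\beta-\log2$.

\begin{cor}\label{rom}
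For every $\beta>\beta_c$, almost surely,
\[
\limsup_{N\to\infty}\Phi_N^{\rm ROM}(\beta)\le I(\beta)<\liminf_{N\to\infty}\Phi_N(\beta).
\]
The ground state energy per site of the ROM is asymptotically at most $\sqrt{15}/4<1$. Hence there is no sequence of sizes along which the two models have the same limiting ground state energy.
\end{cor}

In the units of \cite{mpr}, $\beta_c$ corresponds to the temperature $2/\beta_c\approx0.71$, at which crystallization was observed there for the special primes.

Theorem \ref{main} follows from two results on the discrete Fourier transform. The first produces ground states.

\begin{thm}\label{eigen}
Let $\nu$ be a compactly supported symmetric probability measure on $\RR$. There are vectors $z=z^{(N)}\in\RR^N$ such that $Jz=z$ and $\frac1N\sum_{j}\delta_{z_j}\to\nu$ in the $2$-Wasserstein distance.
\end{thm}

The second shows that there are few of them. Let $\cA=\{-1,0,1\}$, and for $x\in\CC^n$ put $\hat x_k=n^{-1/2}\sum_{j=0}^{n-1}x_je(-jk/n)$.

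\begin{thm}\label{count}
Let $\mathcal B\subset\CC$ have at most three elements, and let $0<\varepsilon<1/2$. Denote by $\mathcal S_n(\varepsilon)$ the set of $x\in\cA^n$ such that $\|\hat x-y\|^2\le\varepsilon n$ for some $y\in\mathcal B^n$. Then
\[
\limsup_{n\to\infty}\frac1n\log|\mathcal S_n(\varepsilon)|\le C\big(\log(1/\varepsilon)\big)^{-1/7}.
\]
\end{thm}

\begin{remark}
The function $I$ is analytic. By Corollary \ref{rom}, any limit point of $\Phi_N$ that agrees with $I$ at high temperature, as in (b), has a singularity in $(0,\beta_c]$. We do not locate the transition or determine its order. Nor do we prove that $\Phi_N(\beta)$ converges at a fixed large $\beta$. The error term in \eqref{free} is presumably far from optimal.
\end{remark}

\subsection{Proof Outline and Connections to Stationary Phase}

By stationary phase, $J$ exchanges a quadratic oscillation on one short interval with a quadratic oscillation on another. We call these oscillations packets. To prove Theorem \ref{eigen}, we cover most sites by intervals, and on each interval we sample a function $b:\TT^d\to\RR$ with law $\nu$ along a quadratic curve. Each Fourier mode of $b$ is then a packet. The resulting vector is nearly fixed by $J$ if the image of almost every packet is one of the packets on another interval.

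This imposes many more equations than there are parameters. We solve them in three steps. First, lengths and amplitudes are matched by making their joint distribution almost invariant under dilations. This gives a finite graph. Second, the equations for the centres of the intervals are solved on an abelian cover of the graph, inside a field of rational functions. Third, copies of the solution are packed into the circle. None of these steps involves $n$, which is why arithmetic plays no role.

For Theorem \ref{count}, let $X$ be uniform on $\mathcal S_n(\varepsilon)$ and reveal it block by block. The local Fourier coefficients of all the blocks near a given frequency are nearly determined by a narrow band of $y$. So each carries only a bounded amount of information, on average. On the other hand, at some scale the sub-blocks of a block are nearly independent given the earlier blocks. If $X$ has positive entropy per site, its local Fourier coefficients are then anti-concentrated, and carry information of order $\log(1/\varepsilon)$.

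Several ingredients have precedents. Quadratic phases are the classical source of flat polynomials; see Kahane \cite{kahane}. We recall the device of sampling a function on a torus along quadratic phases, and packing the frequency intervals by a hypergraph matching, from recent work on flat $\pm1$ polynomials, which we believe is due to OpenAI. No result of that work is used. For flatness only the modulus of the transform matters, whereas here its values are prescribed; the first two steps above address this. The description by compatible rows and columns resembles the bent squares of Agievich \cite{agievich}. In the entropy argument, conditioning on random observations follows Montanari \cite{montanari}, and the use of nested scales is related to \cite{arikan,rp}.

\subsection{Organization}
Section \ref{examples} applies Theorems \ref{eigen} and \ref{count} to the spin models. These two theorems are proved in Sections \ref{pfeigen} and \ref{pfcount}, which are independent of each other.

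\section{Examples}\label{examples}

\subsection{The Sine Model}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{eigen} with $\nu=\frac12(\delta_1+\delta_{-1})$, and let $\sigma\in S_N$ be nearest to $z$. Then $\|\sigma-z\|=o(\sqrt N)$, so $H_N(\sigma)=N-o(N)$ by \eqref{dist}. This proves the first assertion and the lower bound in \eqref{free}.

Now let $\beta\ge8$ and $H_N(\sigma)\ge(1-1/\beta)N$. Extend $\sigma$ to an odd $n$-periodic sequence $x$. Since $\hat x_k=-i(J\sigma)_k$ for $1\le k\le N$, \eqref{dist} gives $\|\hat x+ix\|^2\le2n/\beta$. By Theorem \ref{count} with $\mathcal B=i\cA$, there are at most $\exp(CN(\log\beta)^{-1/7})$ such $\sigma$ for large $N$. The remaining configurations contribute at most $2^Ne^{(\beta-1)N}\le e^{\beta N}$ to $\sum_\sigma e^{\beta H_N(\sigma)}$. The upper bound follows.
\end{proof}

The construction gives whole cubes of near-ground states. In particular, their overlaps become dense in $[-1,1]$.

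\begin{ppn}\label{cube}
Fix $\varepsilon>0$ and $m\ge1$. For all large $N$ there are $\sigma\in S_N$ and a partition of the sites into $m$ sets, with sizes within $\varepsilon N$ of $N/m$, with the following property. Every $\tau$ obtained by flipping $\sigma$ on a union of these sets satisfies $H_N(\tau)\ge(1-\varepsilon)N$.
\end{ppn}

\begin{proof}
Apply Proposition \ref{pieces} below with $\nu=\frac12(\delta_1+\delta_{-1})$, $\delta=\varepsilon/12$ and $M$ large. Let $\sigma=x^i$ on $E_i$, and $\sigma=1$ on the uncovered sites. Divide the $E_i$ into $m$ groups as evenly as possible, and add the uncovered sites to the first group. Each $\tau$ is within $\sqrt{(\delta+o(1))N}$ of some $\sum_i\pm x^i$. Hence $\|J\tau-\tau\|\le(2+\sqrt8+o(1))\sqrt{\delta N}$, and \eqref{dist} completes the proof.
\end{proof}

\subsection{The Random Orthogonal Model}

\begin{proof}[Proof of Corollary \ref{rom}]
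Fix $\sigma$ and put $u=\sigma^TODO^T\sigma/N$. Then $(1+u)/2$ has a Beta distribution with both parameters $N/4+o(N)$. Thus $u$ satisfies a large deviation principle with rate $-\frac14\log(1-u^2)$, and the annealed free energy converges, for every $\beta\ge0$, to
\[
\max_{|u|<1}\Big\{\beta u+\frac14\log(1-u^2)\Big\}=I(\beta).
\]
Markov's inequality and the Borel--Cantelli lemma bound $\Phi_N^{\rm ROM}$. The rate exceeds $\log2$ when $u>\sqrt{15}/4$, so a union bound controls the ground state energy. Finally, $I'<1$, $I(0)=0$, and $I(\beta)=\beta-\frac14\log\beta+O(1)$ at infinity. So $\beta-\log2-I(\beta)$ has a unique zero $\beta_c$ and is positive beyond it. Now use \eqref{free}.
\end{proof}

\subsection{The Cosine Model}

\begin{ppn}\label{cosine}
Theorem \ref{main} remains true if $\sin$ is replaced by $\cos$ in \eqref{sine}.
\end{ppn}

\begin{proof}
Extend $\sigma$ to an even $n$-periodic sequence $x$ with $x_0=0$. Then $H_N(\sigma)=N-\frac14\|\hat x-x\|^2$. The upper bounds follow as before, with $\mathcal B=\cA$.

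The Fourier transform is an orthogonal involution on real even sequences. Use it in place of $J$ in Section \ref{pfeigen}, with a plus sign in \eqref{fold}. The factor $i$ disappears from \eqref{Jp}, so Lemma \ref{packet} holds with $w^*=\bar w\,e(-1/8)$. The rest of that section is unchanged, because this map also permutes the cells in Lemma \ref{template}. We obtain an even sign sequence with $\|\hat x-x\|=o(\sqrt n)$, and setting $x_0=0$ does not affect this.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{eigen}}\label{pfeigen}

The case $\nu=\delta_0$ is trivial, so by scaling we assume that $\nu$ has variance one. We identify $\RR^N$ with the odd $n$-periodic sequences, keeping the norm of $\RR^N$.

\subsubsection{Packets}
Write $\mathcal I(t,\ell)=[t-\ell/2,t+\ell/2]$. A family of intervals is \emph{separated} if these intervals and their negatives project to pairwise disjoint arcs of $\TT$. For a real function $f$ supported on a member of such a family, define
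\begin{equation}\label{fold}
[f]_j=\sum_{m\equiv j\ (n)}f(m/n)-\sum_{m\equiv-j\ (n)}f(m/n).
\end{equation}
Apart from zeros, the entries of $[f]\in\RR^N$ are the samples $f(m/n)$, multiplied by a common sign. Also,
\[
(J[f])_k=\frac2{\sqrt n}\sum_{m\in\ZZ}f(m/n)\sin(2\pi mk/n).
\]

We use three standard estimates for $\sum_me(F(m))$, where $F$ is a real quadratic polynomial and $m$ ranges over an interval of length $O(n)$ \cite[Lemmas 4.2 and 4.8, Theorem 5.9]{titchmarsh}.
\begin{enumerate}[(i)]
\item If $|F'|\le1/2$, the sum equals the corresponding integral up to $O(1)$.
\item If $F'$ stays a fixed distance from $\ZZ$, the sum is $O(1)$.
\item If $nF''$ is a fixed nonzero number, the sum is $O(\sqrt n)$.
\end{enumerate}
For $w\in\CC$ put $w^*=\bar w\,e(-3/8)$. This map is an involution.

\begin{lemma}\label{packet}
Fix $w\in\CC$ and separated intervals $\mathcal I=\mathcal I(t,\ell)$, $\mathcal I'=\mathcal I(t',\ell')$. For $|u|\le1/2$ set
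\[
\varphi(t+\ell u)=\frac{tt'}2+t'\ell u+\frac{\ell\ell'u^2}2,\qquad
\tilde\varphi(t'+\ell'u)=\frac{tt'}2+t\ell'u+\frac{\ell\ell'u^2}2 .
\]
Let $p=2\ell^{-1/2}\re(w\,e(n\varphi))\mathbf 1_{\mathcal I}$ and $\tilde p=2\ell'^{-1/2}\re(w^*e(n\tilde\varphi))\mathbf 1_{\mathcal I'}$. Then $\|J[p]-[\tilde p]\|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Let $U$ be a compact interval in the interior of $\mathcal I'$, and let $k/n=t'+\ell'u\in U$. Put
\[
S_\pm=\sum_{m/n\in\mathcal I}e\big(n\varphi(m/n)\pm mk/n\big).
\]
The derivative $\varphi'$ maps $\mathcal I$ onto $\mathcal I'$, and $\varphi''=\ell'/\ell$. By separation, $\mathcal I'+\mathcal I'$ contains no integer, so $S_+=O(1)$ by (ii). The phase of $S_-$ is stationary at $m/n=s:=t+\ell u$, and $sk/n-\varphi(s)=\tilde\varphi(k/n)$. By (i) and the Fresnel integral,
\[
S_-=\sqrt{n\ell/\ell'}\;e(1/8)\,e(-n\tilde\varphi(k/n))+O(1).
\]
Therefore, uniformly on $U$,
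\begin{equation}\label{Jp}
(J[p])_k=\frac2{\sqrt{n\ell}}\re(iwS_-)+O(n^{-1/2})=\tilde p(k/n)+O(n^{-1/2}).
\end{equation}
By (iii), both $\|J[p]\|^2=\|[p]\|^2$ and $\|[\tilde p]\|^2$ equal $2|w|^2n+o(n)$. The coordinates not coming from $U$ contribute $O(n|\mathcal I'\setminus U|)+o(n)$ to the second quantity, and hence, by \eqref{Jp}, to the first. Let $U$ increase to $\mathcal I'$.
\end{proof}

\subsubsection{Templates}
Choose $g:\TT\to\operatorname{supp}\nu$ with law $\nu$, monotone on $[0,1/2)$, and with $g(\theta+1/2)=-g(\theta)$. Let $\sq$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1)$. For $d\ge2$ define
\[
b(\theta)=g(\theta_1)\sq(\theta_2)\cdots\sq(\theta_d),\qquad
\mathcal K=\{\kappa\in\ZZ^d:\kappa_1>0,\ \hat b(\kappa)\ne0\}.
\]
The function $b$ is Riemann integrable and has law $\nu$. In $L^2$,
\[
b(\theta)=\sum_{\kappa\in\mathcal K}2\re\big(\hat b(\kappa)e(\kappa\cdot\theta)\big).
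\]
The numbers $2|\hat b(\kappa)|^2$ form a probability measure on $\mathcal K$. Under it the coordinates are independent, and
\begin{equation}\label{harm}
\PP(|\kappa_i|=h)=\frac8{\pi^2h^2}\qquad(i\ge2,\ h\text{ odd}).
\end{equation}

\begin{defn}
A \emph{$\delta$-template} consists of integers $d,D$ and a finite nonempty set $V$ of vertices. Each $a\in V$ carries numbers $\ell_a,q_a>0$, a phase $\psi_a\in\TT^d$, a position $P_a\in\ZZ^D$, and an injective homomorphism $L_a:\ZZ^d\to\ZZ^D$.

A \emph{half-edge} is an element $(a,\kappa)\in V\times\mathcal K$. Its \emph{amplitude} is
\[
w(a,\kappa)=\sqrt{\ell_a}\,\hat b(\kappa)e(\kappa\cdot\psi_a),
\]
and its \emph{mass} is $2|w(a,\kappa)|^2$. The total mass is $\sum_a\ell_a$. Finitely many half-edges are arranged in disjoint ordered pairs $((a,\kappa),(a',\kappa'))$ with $a\ne a'$, subject to the following conditions.
\begin{enumerate}
\item[(T1)] The unpaired half-edges carry at most a fraction $\delta$ of the mass.
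\item[(T2)] In each pair, $q_a\kappa_1=\ell_{a'}$, $q_{a'}\kappa_1'=\ell_a$, and $|w(a',\kappa')-w(a,\kappa)^*|\le\delta|w(a,\kappa)|$.
\item[(T3)] In each pair, $L_a\kappa=P_{a'}$ and $L_{a'}\kappa'=P_a$.
\item[(T4)] The vectors $P_a$ are pairwise linearly independent.
\end{enumerate}
\end{defn}

\begin{lemma}\label{template}
A $\delta$-template exists for every $\delta>0$.
\end{lemma}

\begin{proof}
It suffices to construct a $C\delta$-template for small $\delta$.

\smallskip\noindent\emph{Step 1: lengths and amplitudes.}
Choose $h_*$ with $\PP(\kappa_1>h_*)\le\delta$. This choice does not depend on $d$. Choose a finite set $\mathcal Q$ of positive integers with $|h\mathcal Q\,\triangle\,\mathcal Q|\le\delta|\mathcal Q|$ for all integers $1\le h\le h_*$. For instance, take the products of primes up to $h_*$ with all exponents below a large bound.

Partition $\CC\setminus\{0\}$ into \emph{cells}, by cutting $\log|w|$ into intervals of length $\delta$ and $\arg w$ into $8\lceil1/\delta\rceil$ equal sectors, starting at $0$. The map $w\mapsto w^*$ permutes the cells, up to their boundaries. The \emph{class} of a half-edge $(a,\kappa)$ is the triple formed by $\ell_a$, $q_a\kappa_1$ and the cell of $w(a,\kappa)$. For a class $c=(\ell,\ell',B)$ put $c^*=(\ell',\ell,B^*)$.

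Let $\ell,q$ be uniform on $\mathcal Q$, let $\psi$ be uniform on $\TT^d$, and let $\kappa$ have law $2|\hat b|^2$, all independently. Put $w=\sqrt\ell\,\hat b(\kappa)e(\kappa\cdot\psi)$, and let $\mathfrak m$ be the law of the resulting class. We claim that for large $d$,
\begin{equation}\label{balance}
\sum_c|\mathfrak m(c)-\mathfrak m(c^*)|\le C\delta.
\end{equation}
Given $(\ell,q,\kappa)$, the argument of $w$ is uniform. Also,
\[
\log|w|=\log\big(\sqrt\ell\,|\hat g(\kappa_1)|\big)+\Sigma_d,\qquad \Sigma_d=\sum_{i=2}^d\log\frac2{\pi|\kappa_i|}.
\]
When $\kappa_1\le h_*$, the first term lies in a finite set independent of $d$. By \eqref{harm}, the summands of $\Sigma_d$ are i.i.d.\ with finite variance. They are non-lattice, because $\log3/\log5$ is irrational. The local limit theorem \cite{stone} states that
\[
\PP(s\le\Sigma_d<s+\delta)=\delta f_d(s)+o(d^{-1/2})
\]
uniformly in $s$, where $f_d$ is the normal density with the mean and variance of $\Sigma_d$. So a fixed shift of $\Sigma_d$ changes the law of its $\delta$-interval by $o(1)$ in total variation.

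It follows that for large $d$, given $(\ell,q,\kappa_1)$ with $\kappa_1\le h_*$, the law of the cell of $w$ is within $\delta$ of a single $*$-invariant law $\omega$. Given $\kappa_1\le h_*$, the law of $(\ell,q\kappa_1)$ is within $\delta$ of the uniform law on $\mathcal Q^2$. Thus $\mathfrak m$ is within $3\delta$ of the product of this uniform law and $\omega$. That product is $*$-invariant, which proves \eqref{balance}.

By \eqref{harm}, an odd prime $p$ divides $\kappa_i$ with probability $p^{-2}$ for $i\ge2$. Hence $\kappa$ fails to be primitive with probability at most $\sum_{p\ge3}p^{-2(d-1)}$. Fix $d$ so large that this is at most $\delta$ and \eqref{balance} holds. By the law of large numbers, \eqref{balance} remains true, with a larger $C$, when $\psi$ is uniform on a suitable finite set $\Psi$.

Let $\ell_0$ be a common multiple of $\mathcal Q$. Form a set $A$ with $\ell_0/\ell$ vertices of each type $(\ell,q,\psi)\in\mathcal Q^2\times\Psi$. All types carry the same total mass. So the half-edges of class $c$ carry exactly a fraction $\mathfrak m(c)$ of the mass. Retain finitely many half-edges, all with primitive $\kappa$, carrying a fraction at least $1-2\delta$. The retained fractions $\mathfrak m_0(c)$ still satisfy \eqref{balance}.

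Let $A'$ be a second copy of $A$. For each $c$, pair as many retained half-edges of class $c$ in $A$ as possible with retained half-edges of class $c^*$ in $A'$. The masses of the half-edges in these two classes agree up to a factor $e^{2\delta}$. The fraction of mass left over is therefore at most
\[
|\mathfrak m_0(c)-\mathfrak m_0(c^*)|+2\delta\big(\mathfrak m_0(c)+\mathfrak m_0(c^*)\big).
\]
Summing over $c$, we obtain a bipartite multigraph on $A\cup A'$ that satisfies (T1) and (T2) with $C\delta$. Call its edge set $\mathcal E$.

\smallskip\noindent\emph{Step 2: positions.}
For every $a\in A\cup A'$ introduce indeterminates $y_a$ and $\lambda_a=(\lambda_{a,1},\dots,\lambda_{a,d})$. For an edge $f=((a,\kappa),(a',\kappa'))$, with $a\in A$ and $a'\in A'$, define the rational functions
\[
\alpha_f=\frac{\kappa\cdot\lambda_a}{y_{a'}},\qquad \zeta_f=\frac{\kappa'\cdot\lambda_{a'}}{y_a}.
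\]
For $\gamma\in\ZZ^{\mathcal E}$ write $\alpha^\gamma=\prod_f\alpha_f^{\gamma_f}$, and similarly for $\zeta$. Let
\[
V=(A\cup A')\times\{1,\dots,\lceil1/\delta\rceil\}^{\mathcal E}.
\]
The vertex $(a,\gamma)$ inherits $\ell_a,q_a,\psi_a$. For each edge $f$ as above, pair the half-edge $\kappa$ at $(a,\gamma)$ with the half-edge $\kappa'$ at $(a',\gamma+\mathbf 1_f)$, whenever both vertices exist. At most a fraction $\delta$ of the copies of any half-edge lose their partner. So (T1) and (T2) persist.

For $a\in A$ and $a'\in A'$ put
\begin{align*}
P_{(a,\gamma)}&=y_a\,\zeta^{-\gamma},& L_{(a,\gamma)}\kappa&=(\kappa\cdot\lambda_a)\,\alpha^\gamma,\\
P_{(a',\gamma)}&=y_{a'}\,\alpha^{\gamma},& L_{(a',\gamma)}\kappa&=(\kappa\cdot\lambda_{a'})\,\zeta^{-\gamma}.
\end{align*}
These rational functions generate a finitely generated torsion-free additive group, which we identify with $\ZZ^D$. The maps $L$ are injective. For the pair constructed from $f$ and $\gamma$,
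\[
L_{(a,\gamma)}\kappa=y_{a'}\alpha_f\alpha^\gamma=P_{(a',\gamma+\mathbf 1_f)},\qquad
L_{(a',\gamma+\mathbf 1_f)}\kappa'=y_a\zeta_f\zeta^{-\gamma-\mathbf 1_f}=P_{(a,\gamma)}.
\]
This is (T3).

Distinct primitive vectors with positive first coordinate are not proportional. Hence the numerators of all the $\alpha_f$ and $\zeta_f$, together with the $y_a$, are pairwise non-proportional linear polynomials. Suppose that a position is known up to a scalar. By unique factorization, the exponents of these numerators determine its side and its $\gamma$. The remaining factor determines the vertex of $A\cup A'$. This proves (T4).
\end{proof}

\subsubsection{Packing}
We use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite{kahn}. Fix $r$, and consider $r$-uniform hypergraphs with nonnegative edge weights. Suppose that the edges through any vertex have total weight at most $1$, and those through any two distinct vertices have total weight $o(1)$, uniformly. Then there is a matching whose size is at least $1-o(1)$ times the total weight.

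\begin{lemma}\label{packing}
Let $r\ge2$, let $P_1,\dots,P_r\in\ZZ^D$ be pairwise linearly independent, and let $\ell_1,\dots,\ell_r>0$ and $\delta>0$. There are arbitrarily large $M$ for which one can find $\eta>0$ and $\mu_1,\dots,\mu_M\in\RR^D$ such that:
\begin{enumerate}[(a)]
\item the $rM$ intervals $\mathcal I(\mu_i\cdot P_a,\eta\ell_a)$ are separated, and $2M\eta\sum_a\ell_a\ge1-\delta$;
\item $\mu_i\cdot P\notin\ZZ$ for all $i$ and all $P\in\ZZ^D\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sum_a\ell_a=1$ and $\delta$ is small, and prove (a) with $3\delta$. Let $\mu$ be uniform on $[0,1]^D$, and let $t_a$ be the distance from $\mu\cdot P_a$ to $\ZZ$. The $t_a$ are uniform on $[0,1/2]$ and pairwise independent.

Split $[0,1/2]$ into $B$ equal blocks, where $B\to\infty$, and put $\eta_0=B^{-2}$. Independently for each block, choose a type $a$ with probability $\ell_a$, and cut the block by a uniformly translated grid of spacing $\eta_0\ell_a$. The full grid intervals inside the block are \emph{slots} of type $a$. The \emph{core} of a slot is the concentric interval with $\delta$ times its length. Let $\mathcal C_a$ be the union of the cores of type $a$. A point farther than $\eta_0$ from the ends of its block belongs to $\mathcal C_a$ with probability $\delta\ell_a$. Put
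\[
G_a(t)=\PP_\mu(t_{a'}\in\mathcal C_{a'}\text{ for all }a'\ne a\mid t_a=t),\qquad \pi_a=\prod_{a'\ne a}\delta\ell_{a'}.
\]

Draw $t$ uniformly, and then draw two conditionally independent copies of $\mu$ given $t_a=t$. The resulting $2(r-1)$ points $t_{a'}$, $a'\ne a$, are uniform and pairwise independent. With probability $1-o(1)$ they lie in distinct blocks, farther than $\eta_0$ from the ends. Averaging over the slots shows that the first two moments of $G_a(t)$ tend to $\pi_a$ and $\pi_a^2$. Together with the law of large numbers, this lets us fix the slots so that, for every $a$,
\[
\int_0^{1/2}|G_a-\pi_a|=o(1),\qquad \#\{\text{slots of type }a\}=\frac{1+o(1)}{2\eta_0}.
\]

Take the slots as the vertices of a hypergraph. Give an $r$-tuple of slots, one of each type, the weight $\PP(\text{each }t_a\text{ lies in the core of its slot})$. The edges are the tuples of positive weight. The weighted degree of a slot of type $a$ is $2\int_{\rm core}G_a$. With
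\[
\Delta=2\delta\eta_0\ell_a\pi_a=2\eta_0\prod_{a'}\delta\ell_{a'},
\]
the absolute deviations of the degrees from $\Delta$ sum to $o(1)$. The total weight is $(1+o(1))\Delta/(2\eta_0)$, and $\Delta/(2\eta_0)$ is a positive constant. By removing weight $o(1)$ we can make all degrees at most $\Delta$. By pairwise independence, the weight through two distinct slots is at most $4\eta_0^2=o(\Delta)$. Dividing the weights by $\Delta$, Kahn's theorem gives a matching with $M\ge(1-o(1))/(2\eta_0)$ edges.

Each of these edges comes from a set of $\mu$ of positive measure. Choose $\mu_i$ in that set so that (b) holds. With $\eta=(1-2\delta)\eta_0$, each interval in (a) lies, modulo $1$ and up to sign, in the interior of its own slot. This proves (a).
\end{proof}

\subsubsection{Completing the construction}

\begin{ppn}\label{pieces}
Let $0<\delta<1$. For arbitrarily large $M$ there is $\rho\in[1-\delta,1]$ such that the following holds as $N\to\infty$. There are disjoint sets of sites $E_1,\dots,E_M$, each of size $(\rho/M+o(1))N$, and vectors $x^i\in\RR^N$ vanishing outside $E_i$, such that:
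\begin{enumerate}[(a)]
\item the entries of $x^i$ on $E_i$ lie in $\operatorname{supp}\nu$, and their empirical distribution converges to $\nu$;
\item for every choice of signs, $x=\sum_i\pm x^i$ satisfies $\|Jx-x\|^2\le(8\delta+o(1))N$.
\end{enumerate}
\end{ppn}

\begin{proof}
Take a $\delta$-template, apply Lemma \ref{packing} to its positions and lengths, and put $\rho=2M\eta\sum_a\ell_a$. All these data are independent of $n$.

Fix $i$, and write $\mu=\mu_i$ and $t_a=\mu\cdot P_a$. For $|u|\le1/2$ define $\Theta_a(u)\in\RR^d$ by requiring that, for all $\kappa\in\ZZ^d$,
\begin{equation}\label{Theta}
\kappa\cdot\Theta_a(u)=(\mu\cdot L_a\kappa)\Big(\frac{t_a}2+\eta\ell_au\Big)+\frac{\eta^2\ell_aq_a\kappa_1u^2}2 .
\end{equation}
This is possible because the right side is linear in $\kappa$. Let $f_a$ be supported on $\mathcal I(t_a,\eta\ell_a)$, with
\[
f_a(t_a+\eta\ell_au)=b\big(\psi_a+n\Theta_a(u)\big).
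\]
Set $x^i=\sum_a[f_a]$, and let $E_i$ be the set of sites coming from these intervals.

As $t_a+\eta\ell_au$ runs over the multiples of $1/n$ in its interval, the points $n\Theta_a(u)$ become equidistributed in $\TT^d$. Indeed, the Weyl sum at $\kappa\ne0$ is $O(\sqrt n)$ by (iii) if $\kappa_1\ne0$. If $\kappa_1=0$, it is $O(1)$ by (ii), since $\mu\cdot L_a\kappa\notin\ZZ$. As $b$ is Riemann integrable and $\nu$ is symmetric, (a) follows.

Consider a pair $((a,\kappa),(a',\kappa'))$ of the template. By (T2) and (T3), the functions $\kappa\cdot\Theta_a$ and $\kappa'\cdot\Theta_{a'}$ are exactly the phases $\varphi$ and $\tilde\varphi$ of Lemma \ref{packet}, for the intervals $\mathcal I(t_a,\eta\ell_a)$ and $\mathcal I(t_{a'},\eta\ell_{a'})$. Take $w=\sqrt\eta\,w(a,\kappa)$ in that lemma. Then $p$ is the term of $f_a$ indexed by $\kappa$. Likewise, $\tilde p$ is the term of $f_{a'}$ indexed by $\kappa'$, with $w(a',\kappa')$ replaced by $w(a,\kappa)^*$.

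Let $v^i$ be the sum of $[p]+[\tilde p]$ over the finitely many pairs. It vanishes outside $E_i$. By Lemma \ref{packet} and the fact that $J$ is an involution, $\|Jv^i-v^i\|=o(\sqrt n)$. On each interval, $x^i-v^i$ is obtained by sampling the difference between $b$ and a fixed trigonometric polynomial. Equidistribution, Parseval's identity, (T1) and (T2) give
\[
\lim_{n\to\infty}\frac1n\|x^i-v^i\|^2\le(\delta+\delta^2)\,\eta\sum_a\ell_a\le\frac\delta M.
\]
The sets $E_i$ are disjoint. So $v=\sum_i\pm v^i$, with the same signs as $x$, satisfies $\|x-v\|^2\le(2\delta+o(1))N$. Finally, $\|Jx-x\|\le2\|x-v\|+o(\sqrt n)$, which is (b).
\end{proof}

With $x=\sum_ix^i$, the vector $z=(x+Jx)/2$ is fixed by $J$, and $\|z-x\|^2\le(2\delta+o(1))N$. The entries of $x$ are bounded, and their empirical distribution tends to $\rho\nu+(1-\rho)\delta_0$. Letting $\delta\to0$ sufficiently slowly with $N$ proves Theorem \ref{eigen}. \qed

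\subsection{Proof of Theorem \ref{count}}\label{pfcount}

We write $\Ent$ for Shannon entropy, $\ent$ for differential entropy, and $\MI$ for mutual information. The letter $Z$ denotes independent standard complex Gaussian noise, with variance one in each complex coordinate.

Let $X\in\cA^{L}$ be a random block of length $L=K\ell$, indexed from $0$. Let $X^0,\dots,X^{K-1}$ be its consecutive sub-blocks of length $\ell$. Their \emph{total correlation} is
\[
\TC(X)=\sum_r\Ent(X^r)-\Ent(X)\ge0.
\]
For $R\le K$, let $\Pi$ be the $R\times K$ matrix with entries $K^{-1/2}e(-sr/K)$, $0\le s<R$, $0\le r<K$. Its rows are orthonormal. For $\theta\in\TT$ define the \emph{local Fourier coefficients}
\[
w_r(\theta)=\ell^{-1/2}\sum_{r\ell\le j<(r+1)\ell}X_je(-j\theta),\qquad W(\theta)=\Pi w(\theta)\in\CC^R,
\]
and put
\[
\mathcal J(X)=\int_\TT\MI\big(X;W(\theta)+\eta Z\big)\,d\theta .
\]
Conditional versions of $\TC$ and $\mathcal J$ are averages over the conditional laws. We bound $\mathcal J$ from below in Lemma \ref{lower} and from above in Lemma \ref{upper}.

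\subsubsection{Blocks with nearly independent parts}

\begin{lemma}\label{sparse}
There is an absolute $h_0>0$ with the following property. Let $0<h\le h_0$ and $c=h^2$. Let $\mathcal Z$ be the set of $z\in\{0,\pm1,\pm2\}^\ell$ for which
\[
\Big\{\theta:\Big|\ell^{-1/2}\sum_jz_je(-j\theta)\Big|>2c\Big\}
\]
has measure at most $c$. Then $|\mathcal Z|\le e^{h\ell/8}$ for all large $\ell$.
\end{lemma}

\begin{proof}
Let $z\in\mathcal Z$. By averaging, there is $\theta_0\in[0,1/\ell)$ such that at most $c\ell$ of the points $\theta_0+s/\ell$, $0\le s<\ell$, lie in the exceptional set. The exponentials with these $\ell$ frequencies form an orthogonal basis. So $z$ is within $2c\sqrt\ell$ of its projection on the span of $\lfloor c\ell\rfloor$ of them.

Round $\theta_0$ down to a multiple of $c/\ell$. This moves the approximating vector by at most $4\pi c\sqrt\ell$. Thus $z$ is within $15c\sqrt\ell$ of a vector of norm at most $2\sqrt\ell$ in one of at most $(1+1/c)\binom\ell{\lfloor c\ell\rfloor}$ complex subspaces of dimension $\lfloor c\ell\rfloor$. In each subspace, the ball of radius $2\sqrt\ell$ has a $c\sqrt\ell$-net with at most $(5/c)^{2c\ell}$ points. Two integer vectors within $16c\sqrt\ell$ of the same net point differ in at most $(32c)^2\ell$ coordinates. Altogether $\log|\mathcal Z|\le Cc\log(1/c)\ell$ for large $\ell$. This is at most $h\ell/8$ if $h_0$ is small.
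\end{proof}

\begin{lemma}\label{lower}
Let $0<h\le h_0$, $0<\eta<1$ and $R\ge1$. For every sufficiently large $K$ there is $\tau>0$ with the following property. If $\ell\ge K$, $\Ent(X)\ge hL$ and $\TC(X)\le\tau L$, then
\[
\mathcal J(X)\ge R\big(2^{-11}h^6\log(h^2/\eta)-2\big).
\]
\end{lemma}

\begin{proof}
Put $c=h^2$ and $\alpha=h^3/32$. We may assume that the right side is positive. Let $\theta$ be uniform on $\TT$, and put $Y_r=w_r(\theta)+\eta Z_r$.

\smallskip\noindent\emph{Step 1: conditioning.}
An \emph{observation} of $X^r$ is a pair $(\theta',w_r(\theta')+\eta Z')$, with fresh uniform $\theta'$ and fresh noise $Z'$. Since $\int|w_r|^2\le1$, its mutual information with $X$ is at most $\log(1+\eta^{-2})$. Let $p=h/(2\log(1+\eta^{-2}))$, and let $t$ be uniform on $\{0,\dots,\lfloor p\ell\rfloor\}$. Let $\cO^r$ consist of $t$ and $t$ observations of $X^r$, and put $\cO=(\cO^r)_r$. The observations are conditionally independent given $X$, so
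\begin{equation}\label{left}
\sum_r\Ent(X^r\mid\cO)\ge\Ent(X\mid\cO)\ge hL/2.
\end{equation}

Write $X^{-r}$ for the sub-blocks other than $X^r$. We have
\[
\MI(Y_r;Y_{<r}\mid\cO,\theta)\le\MI(Y_r;X^{-r}\mid\cO^r,\theta)\le\frac{\MI(X^r;X^{-r})}{p\ell}\le\frac{\TC(X)}{p\ell}\le\frac{\tau K}p .
\]
The first inequality is data processing. For the second, regard $(\theta,Y_r)$ as observation number $t+1$ of $X^r$, and sum over $t$ by the chain rule.

Summing over $r$, the conditional law of $Y$ given $(\cO,\theta)$ has expected relative entropy at most $\tau K^2/p$ with respect to the product of its marginals. By the inequalities of Pinsker and Markov, we can choose $\tau$ so that these two laws are within $1/8$ in total variation with probability at least $1-\alpha$.

\smallskip\noindent\emph{Step 2: many coefficients still fluctuate.}
Let $\tilde X$ be a conditionally independent copy of $X$ given $\cO$, with coefficients $\tilde w_r$. Put $d_r=(w_r(\theta)-\tilde w_r(\theta))/2$. By Lemma \ref{sparse},
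\[
\Ent(X^r\mid\cO)\le\Ent(X^r-\tilde X^r)\le\log2+\frac{h\ell}8+\ell\log5\cdot\PP(X^r-\tilde X^r\notin\mathcal Z).
\]
By \eqref{left}, the last probability is at least $h/5$ on average over $r$, if $K$ is large. As $\theta$ is independent of $(X,\tilde X)$, the average of $\PP(|d_r|>c)$ is at least $ch/5$. Also $\EE|d_r|^2\le1$. So for large $K$ the random variable
\[
\bar\pi=\frac1K\sum_r\PP\big(c<|d_r|\le K^{1/4}\mid\cO,\theta\big)
\]
has mean at least $ch/8=4\alpha$. Hence $\PP(\bar\pi\ge2\alpha)\ge2\alpha$. Call $(\cO,\theta)$ \emph{good} if $\bar\pi\ge2\alpha$ and the total variation bound of Step 1 holds. This has probability at least $\alpha$.

\smallskip\noindent\emph{Step 3: anti-concentration.}
Fix a good $(\cO,\theta)$. The product of the marginals of $Y$ can be generated as follows. Draw the pairs $(w_r,\tilde w_r)$ independently over $r$, and output
\[
Y_r^\circ=\tfrac12(w_r+\tilde w_r)+\epsilon_rd_r+\eta Z_r,
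\]
where the $\epsilon_r$ are independent uniform signs. Let $G=\{r:c<|d_r|\le K^{1/4}\}$. For large $K$, Chebyshev's inequality gives $|G|\ge\alpha K$ with probability at least $7/8$. Let $Q$ be the law of $\Pi Y^\circ$ conditioned on this event. It is within $1/4$ in total variation of the conditional law of $\Pi Y$.

Let $\Pi_r$ be the columns of $\Pi$, so that $\|\Pi_r\|^2=R/K$. Given the pairs, Fourier inversion bounds the density of $\Pi Y^\circ$ by
\begin{equation}\label{inversion}
(2\pi)^{-2R}\int_{\CC^R}e^{-\eta^2\|\xi\|^2/4}\prod_{r\in G}\big|\cos\re\langle\xi,d_r\Pi_r\rangle\big|\,d\xi .
\end{equation}
Consider the real quadratic form $\Gamma(\xi)=\sum_{r\in G}(\re\langle\xi,d_r\Pi_r\rangle)^2/|d_r|^2$ on $\CC^R$. It satisfies $0\le\Gamma(\xi)\le\|\xi\|^2$, and its trace is $|G|R/K\ge\alpha R$.

If $\|\xi\|\le K^{1/4}R^{-1/2}$, the arguments of all the cosines lie in $[-1,1]$, and their product is at most $e^{-c^2\Gamma(\xi)/2}$. This region contributes to \eqref{inversion} at most
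\[
(\pi\eta^2)^{-R}\det(\mathrm{Id}+2c^2\eta^{-2}\Gamma)^{-1/2}\le(\pi\eta^2)^{-R}(\eta/c)^{\alpha R}=:\rho_0 .
\]
Here we used $1+a\lambda\ge(1+a)^\lambda$ for $a\ge0$ and $0\le\lambda\le1$. The other region contributes a Gaussian tail, which is less than $\rho_0$ for large $K$. So $Q$ has density at most $2\rho_0$.

Let $f$ be the conditional density of $\Pi Y$. Because of the noise, $f\le(\pi\eta^2)^{-R}$ everywhere. On $\{f>4\rho_0\}$, the density $f$ exceeds that of $Q$ by at least $f/2$. So this set has probability at most $1/2$ under $f$. Therefore
\[
-\int f\log f\ge R\log(\pi\eta^2)+\tfrac12\big(\alpha R\log(c/\eta)-\log4\big).
\]
Subtract the noise entropy $R\log(\pi e\eta^2)$. For good $(\cO,\theta)$, the conditional mutual information between $X$ and $\Pi Y$ is at least $R(\frac\alpha2\log(c/\eta)-2)$. For the other values it is nonnegative. Since conditioning reduces differential entropy,
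\[
\mathcal J(X)=\MI(X;\Pi Y\mid\theta)\ge\MI(X;\Pi Y\mid\cO,\theta)\ge\alpha R\Big(\frac\alpha2\log(c/\eta)-2\Big).
\]
As $\alpha^2/2=2^{-11}h^6$, the lemma follows.
\end{proof}

\subsubsection{Choice of scale}
For disjoint intervals $B_1,\dots,B_m$ in $\{0,\dots,n-1\}$, listed in any order, let $X_{<u}$ be the restriction of $X$ to $B_1\cup\dots\cup B_{u-1}$.

\begin{lemma}\label{scale}
For $K\ge2$ and $\tau>0$ there is $T$ with the following property. For every $n\ge K^T$ and every random $X\in\cA^n$, there are $\ell\in\{K,K^2,\dots,K^{T-1}\}$ and disjoint intervals $B_1,\dots,B_m$ of length $L=K\ell$, covering all but at most $K^T$ sites, such that
\[
\frac1m\sum_u\TC(X_{B_u}\mid X_{<u})\le\tau L.
\]
\end{lemma}

\begin{proof}
Cut the sites into blocks of length $K^T$, ordered from left to right, and discard the remainder. Subdivide each block recursively into $K$ equal children, down to length $K$. Order the children of each block uniformly at random, independently for different blocks. For a block $B$, let $\chi(B)$ be the entropy of $X_B$ given all sites that precede $B$, divided by $|B|$.

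For each ordering, the chain rule shows that $\chi(B)$ is the average of $\chi$ over the children of $B$. Along the nested blocks containing a uniformly chosen site, $\chi$ is therefore a martingale with values in $[0,\log3]$. Its squared increments have total expectation at most $2$. So at some level the expected squared increment, averaged also over the ordering, is at most $2/(T-1)$.

Let $B$ be a uniform block of this level, of length $L$, and let $B'$ be its first child. The same sites precede $B$ and $B'$. Moreover, $B'$ is a uniform child of $B$, independent of this set of sites. Hence
\[
\frac1L\,\EE\,\TC(X_B\mid\text{preceding sites})=\EE\big(\chi(B')-\chi(B)\big)\le\sqrt{2K/(T-1)} .
\]
The last step uses the Cauchy--Schwarz inequality, and bounds the squared increment at $B'$ by the sum over all $K$ children. Choose $T$ to make the right side at most $\tau$, and fix an ordering that does at least as well as the average.
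\end{proof}

\subsubsection{The constraint on the Fourier transform}

\begin{lemma}\label{upper}
Let $\eta=\sqrt\varepsilon$, $R\ge\eta^{-2}$ and $K\ge4R/\eta$, and fix $T$. Let $X$ take values in $\mathcal S_n(\varepsilon)$. Let $B_1,\dots,B_m$ be disjoint intervals of length $L=K\ell\le K^T$, with $mL\ge n/2$. Then, for large $n$,
\[
\frac1m\sum_u\mathcal J(X_{B_u}\mid X_{<u})\le CR.
\]
\end{lemma}

\begin{proof}
Let $W_u(\theta)\in\CC^R$ be the local Fourier coefficients of $X_{B_u}$, and put $\mathbf W(\theta)=(W_u(\theta))_u$. If $j_u$ is the first site of $B_u$, then $W_u(k/n)_s=\langle X,\phi_{u,s,k}\rangle$, where
\[
\phi_{u,s,k}(j_u+j)=L^{-1/2}e\Big(\frac{jk}n+\frac{\lfloor j/\ell\rfloor s}K\Big)\quad(0\le j<L),
\]
and $\phi_{u,s,k}$ vanishes outside $B_u$. For fixed $k$ these vectors are orthonormal.

Let $\omega=2Rn/L$. Let $\mathsf P_k$ be the orthogonal projection on the frequencies within $\omega$ of $k$ modulo $n$. Write $X=X^\circ+E$, where $X^\circ$ is a function of $X$ whose Fourier transform lies in $\mathcal B^n$, and $\|E\|^2\le\varepsilon n$. For fixed $k$, the vector
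\[
\mathbf V(k)=\big(\langle\mathsf P_kX^\circ,\phi_{u,s,k}\rangle\big)_{u,s}
\]
takes at most $3^{2\omega+1}\le e^{CmR}$ values. The coordinates of $\mathbf W(k/n)-\mathbf V(k)$ are
\begin{equation}\label{errors}
\langle\mathsf P_kE,\phi_{u,s,k}\rangle+\langle X,(1-\mathsf P_k)\phi_{u,s,k}\rangle .
\end{equation}
By Bessel's inequality, the squared moduli of the first terms sum to at most $\|\mathsf P_kE\|^2$. The average of this over $k$ is at most $(2\omega+1)\varepsilon\le CmR\varepsilon$.

For the second term, put $\psi=(1-\mathsf P_0)\phi_{u,s,0}$. Up to a constant phase, $(1-\mathsf P_k)\phi_{u,s,k}$ is the sequence $e(jk/n)\psi_j$. By Parseval's identity, the mean square of the second term over $k$ is $\sum_j|X_j\psi_j|^2\le\|\psi\|^2$.

The vector $\phi_{u,s,0}$ is within $2\pi R/K$ of the vector with entries $L^{-1/2}e(js/L)$ at $j_u+j$, $0\le j<L$. Summing a geometric series, the Fourier transform of the latter has squared modulus at most $n/(Lk^2)$ for $\omega<|k|\le n/2$. These bounds sum to at most $C/R$. Thus $\|\psi\|^2\le C(R^2/K^2+1/R)\le C\eta^2$.

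For $\theta\in\TT$ let $k(\theta)/n$ be the nearest multiple of $1/n$. Replacing $\theta$ by $k(\theta)/n$ moves each $W_u$ by $O(L^{3/2}/n)=o(1)$. With \eqref{errors}, this gives, for large $n$,
\begin{equation}\label{approx}
\int_\TT\EE\|\mathbf W(\theta)-\mathbf V(k(\theta))\|^2\,d\theta\le CmR\eta^2.
\end{equation}

Fix $\theta$. The noisy coefficients of the first $u-1$ blocks are functions of $X_{<u}$ and of independent noise. The chain rule and the Gaussian maximum entropy bound therefore give
\begin{align*}
\sum_u\MI(X_{B_u};W_u+\eta Z_u\mid X_{<u})
&\le\ent(\mathbf W+\eta\mathbf Z)-\ent(\eta\mathbf Z)\\
&\le\Ent(\mathbf V)+\ent(\mathbf W-\mathbf V+\eta\mathbf Z)-\ent(\eta\mathbf Z)\\
&\le CmR+mR\log\Big(1+\frac{\EE\|\mathbf W-\mathbf V\|^2}{mR\eta^2}\Big).
\end{align*}
Integrate over $\theta$, and use Jensen's inequality and \eqref{approx}.
\end{proof}

\subsubsection{Completing the proof}
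Suppose that $0<h\le h_0$ and $|\mathcal S_n(\varepsilon)|\ge e^{4hn}$ for arbitrarily large $n$. Put $\eta=\sqrt\varepsilon$ and $R=\lceil\eta^{-2}\rceil$. Choose $K\ge4R/\eta$ and $\tau$ as in Lemma \ref{lower}. Let $X$ be uniform on $\mathcal S_n(\varepsilon)$, and apply Lemma \ref{scale} with $\tau h/2$ in place of $\tau$.

Choose $u$ uniformly, sample $X_{<u}$, and consider the conditional law of $X_{B_u}$. For large $n$, its entropy has mean at least $3hL$ by the chain rule, and never exceeds $L\log3$. So the entropy is at least $hL$ with probability at least $2h/\log3>3h/2$. By Markov's inequality, the total correlation exceeds $\tau L$ with probability at most $h/2$. Thus Lemma \ref{lower} applies with probability at least $h$.

Since $\mathcal J\ge0$, comparison with Lemma \ref{upper} gives
\[
h\big(2^{-11}h^6\log(h^2/\sqrt\varepsilon)-2\big)\le C.
\]
Hence $h^7\log(1/\varepsilon)\le C$. Let $s\le\log3$ be the upper limit in Theorem \ref{count}. If $s>0$, we may take $h=\min(h_0,s/5)$, which is at least an absolute multiple of $s$. Therefore $s\le C(\log(1/\varepsilon))^{-1/7}$. \qed

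\end{document}
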